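\documentclass{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\an}{\mathrm{an}}

\title{Tate's table for curves of arbitrary genus}
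\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In residue characteristic $p\geq5$, the Kodaira type of an elliptic curve can be looked up in a finite table from the valuations of two invariants. We prove that such a table exists for all curves of any fixed genus $g\geq2$, with no semistability assumption, when $p=0$ or $p>2g+1$. Its input is the valuations of finitely many invariants, and its output is the dual graph of the minimal strict normal crossings model, with multiplicities and genera. For a curve with automorphisms it returns the types of all twists, and polynomials in the coefficients of an equation single out the type of the curve itself. We show that no such table exists for $0<p\leq 2g+1$, and we prove what replaces it. Over every complete discretely valued field of characteristic $0$ with algebraically closed residue field, it suffices to know also the leading coefficients of the invariants modulo $N\pi$, where $\pi$ is a uniformiser and $N$ depends only on $g$. In equal characteristic $p\le 2g+1$ no fixed precision suffices. In every characteristic, each reduction type is characterised by the solubility of valuation conditions of bounded complexity.
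\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field with uniformiser $\pi$ and algebraically closed residue field of characteristic $p\geq0$. A local field is covered by passing to the completion of its maximal unramified extension. The \emph{reduction type} of a curve $C/K$ is the dual graph of the special fibre of its minimal regular model with strict normal crossings, labelled by the multiplicities and genera of the components. For elliptic curves and $p\geq5$, Tate's algorithm \cite{Tate} condenses into a finite table whose input is the valuations of $j$ and $\Delta$. For $p=2,3$ the types are instead characterised by the existence of coordinates in which certain valuation conditions hold \cite{Neron,DD}. In this paper we determine what survives of these statements for arbitrary curves of genus $g\geq2$.

The reduction types of genus $g$ fall into finitely many families \cite{AW,DokClass}. We write the members of a family as $R(n)$, where $R$ is a labelled graph called the \emph{core} and $n=(n_1,\dots,n_r)$ records the lengths of certain chains of $\mathbb P^1$s, as in the Kodaira types $\mathrm I_n$ and $\mathrm I_n^*$. By a \emph{table} we mean a finite set of rules, made of linear inequalities and congruences, that produces $R$ and $n$ from a vector of valuations (Definition \ref{def:table}). When the output is a single type, each $n_i$ is a piecewise linear function of the valuations.

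An \emph{invariant of weight $k$} is a section over $\Z$ of the $k$-th power of the Hodge line bundle on the moduli stack of smooth curves of genus $g$. A \emph{list of invariants} is a finite sequence $F_1,\dots,F_s$ of invariants of one weight with no common zero. We normalise the values $F_i(C)\in K$ so that the first non-zero one is $1$. They then depend only on $C/\bar K$.

\begin{theorem}[=Theorem \ref{thm:tame}]\label{A}
Fix $g\geq2$.
\begin{enumerate}[(i)]
\item There are a list of invariants $F_1,\dots,F_s$ and a table, depending only on $g$, with the following property. If $p=0$ or $p>2g+1$ and $C/K$ is any curve of genus $g$, then the table applied to $(\ord F_i(C))_i$ returns the set of reduction types of the twists of $C$. In particular, it returns the reduction type of $C$ when $C/\bar K$ has no non-trivial automorphism.
\item Let $(C_x)_{x\in S}$ be a family of curves of genus $g$ over an affine scheme $S$ of finite type over $\Z$. There are $F_1,\dots,F_s\in\OO(S)$ and a table which, if $p=0$ or $p>2g+1$, returns the reduction type of $C_x$ from $(\ord F_i(x))_i$ for every $x\in S(K)$.
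\end{enumerate}
\end{theorem}

For $g\ge3$ the general curve has no non-trivial automorphism. Part (ii) applies, for instance, to all smooth plane curves of a given degree. Cowland Kellock showed that valuations of invariants cannot recover the reduction type of a non-semistable hyperelliptic curve \cite[Theorem 1.2]{CK1}. Her examples are pairs of twists, and (i) says that for $p>2g+1$ twisting is the only obstruction, for any curve.

For the remaining primes there is a second obstruction.

\begin{theorem}[=Theorem \ref{thm:sharp}]\label{B}
Let $g\geq3$ and fix $K$ with $0<p\leq2g+1$. For every list of invariants there are two curves of genus $g$ over $K$, without non-trivial automorphisms, on which the invariants have the same valuations but whose reduction types differ. If $K$ has characteristic $p$, the invariants can also be made to agree to any prescribed number of leading digits.
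\end{theorem}

In characteristic $0$, on the other hand, boundedly many digits are enough, however wild the ramification. Write $\ac_N(z)$ for the class of $z\pi^{-\ord z}$ in $\OO_K/N\pi$, with $\ac_N(0)=0$.

\begin{theorem}[=Theorem \ref{thm:leading}]\label{C}
In each of the two settings of Theorem \ref{A} there are a finite list $F_1,\dots,F_s$ and an integer $N\geq1$ such that the same conclusion holds over every $K$ of characteristic $0$, for every $p$, if the table is allowed to depend on the ring $\OO_K/N\pi$ and its elements $\pi,\ac_N(F_1),\dots,\ac_N(F_s)$.
\end{theorem}

Over a fixed finite extension of $\Q_p$ the $\ac_N(F_i)$ take finitely many values, so we again obtain one finite table. It follows that the $p$-adic densities of reduction types in a family have rational generating functions (Corollary \ref{cor:density}). We deduce Theorem \ref{C} from the next result, which has no hypothesis on the characteristic. It is the analogue of the description of Kodaira types at $2$ and $3$, with the auxiliary variables $y$ in the role of the choice of coordinates.

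\begin{theorem}[=Theorem \ref{thm:exist}]\label{D}
Let $(C_x)_{x\in S}$ be as in Theorem \ref{A}(ii), and let $R$ be a core of genus $g$. There are polynomials $F_1,\dots,F_s\in\OO(S)[y_1,\dots,y_b]$ and a set $\Pi$ defined by finitely many linear inequalities and congruences such that, for every $K$, every $x\in S(K)$ and every $n$,
\[
C_x\text{ has type }R(n)\iff (\ord F_1(x,y),\dots,\ord F_s(x,y),n)\in\Pi\ \text{ for some }y\in K^b .
\]
\end{theorem}

Theorems \ref{A}, \ref{C} and \ref{D} are existence theorems. Their proofs use quantifier elimination, and we neither write the lists down nor bound their size.

Earlier results of this kind concern special classes of curves. In genus $2$, Liu recovered the stable type from Igusa invariants \cite{Liu93} and gave an algorithm for the minimal regular model \cite{Liu94}; see \cite{ACDL} for recent tables. The starting point of this paper is \cite{CK1}, where explicit invariants recover the potential stable graph of a hyperelliptic curve for odd $p$, and its minimal regular model if the curve is semistable. For tame hyperelliptic curves, the reduction type is determined by valuations of polynomials in the coefficients \cite{CK2,FN}; this is the closest precursor of Theorem \ref{A}(ii). Stable types of superelliptic curves and plane quartics are related to invariants in \cite{Hel} and \cite{BDLL}. Regular models are constructed for large classes of curves, some of them wild, in \cite{DokModels,Mus}. Schrettner \cite{Sch} proved local constancy of the special fibre of a regular model in all residue characteristics. The neighbourhoods there depend on the curve, whereas a table must describe all degenerations of a family at once.

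The main difficulty is wild ramification. The reduction type is then not determined by the Galois action on the stable fibre, and the quotient singularities that arise are hard to resolve (see \cite{Lor}). We do not resolve them. We show instead that a proposed reduction type can be \emph{verified} from the stable reduction of $C$ marked at boundedly many closed points of bounded degree (Theorem \ref{thm:witness}). The bounds do not depend on the lengths of the chains. The proof rests on a rigidity statement: the only reduction type of genus $g$ that embeds in the Berkovich space of $C$, respecting lengths, multiplicities and genera, is that of $C$ (Theorem \ref{thm:rigid}). The comparison of lengths under base change that we need is closely related to Waeterschoot's balancing condition \cite[Proposition 4.2]{Wae}. Theorem \ref{A} has a separate proof, which uses the classical description of tame quotients \cite{Vie,Halle}.

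\subsection{Layout of the paper}
In \S\ref{s:types} we define cores and tables and prove Theorem \ref{B}. In \S\ref{s:rigid} we prove the rigidity statement, and in \S\ref{s:witness} we turn it into a criterion on stable marked models. In \S\ref{s:pictures} we express the relevant features of stable models by valuation conditions. Theorems \ref{D} and \ref{C} are proved in \S\ref{s:wild}, and Theorem \ref{A} in \S\ref{s:tame}.

\subsection{Notation and terminology}
We use the following notation.
\begin{center}
\begin{tabular}{ll}
$K$ & a complete discretely valued field with algebraically closed residue field $k$;\\
$\OO_K,\ \pi,\ p$ & its ring of integers, a uniformiser, and the characteristic of $k$;\\
$\ord$ & the valuation on $\bar K$ with $\ord\pi=1$;\\
$C,\ C^{\an}$ & a curve of genus $g\geq2$ over $K$, and its Berkovich analytification over $K$;\\
$M_g$ & the coarse moduli scheme of curves of genus $g$ over $\Z$;\\
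$\mathcal H_g$ & the scheme of tricanonically embedded curves of genus $g$ in $\mathbb P^{5g-6}$;\\
$m_v,\ g_v,\ \val v$ & the multiplicity, genus and valence of a vertex $v$.
\end{tabular}
\end{center}
Curves over $K$, and the fibres of families, are smooth, projective and geometrically connected. An \emph{snc model} is a regular projective model whose reduced special fibre has strict normal crossings. Its dual graph has no loops but may have multiple edges. A closed point of the special fibre is \emph{interior} if it lies on only one component. A node of a semistable model with local equation $xx'=q$ has \emph{thickness} $\ord q$.

\section{Reduction types and tables}\label{s:types}

For a graph $Z$ labelled by multiplicities and genera, put
\[
\chi(Z)=\sum_v m_v(2g_v-2+\val v).
\]
By adjunction, $\chi=2g-2$ for the dual graph of any snc model. There is a unique minimal snc model \cite[\S9.3.4, \S10.1]{LiuBook}. An snc model is minimal if and only if it has no \emph{contractible} vertex. By this we mean a vertex of genus $0$, either of valence $1$ or of valence $2$ with distinct neighbours, whose multiplicity is the sum of those of its neighbours.

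\begin{definition}
A vertex is \emph{plain} if it has genus $0$, valence $2$ and the same multiplicity as its neighbours. A \emph{run} is a maximal path of plain vertices. The \emph{core} of a reduction type is obtained by shrinking each run to a single vertex. If $R$ is a core with plain vertices $w_1,\dots,w_r$ and $n\in\Z_{\geq1}^r$, then $R(n)$ is the graph in which $w_i$ is replaced by a run of $n_i$ vertices. A \emph{core of genus $g$} is the core of the reduction type of a curve of genus $g$ over some $K$.
\end{definition}

Neither $\chi(R(n))$ nor the existence of a contractible vertex depends on $n$. So for a core of genus $g$, every $R(n)$ has $\chi=2g-2$ and no contractible vertex.

\begin{fact}[{\cite{AW}; \cite[Theorems B--E]{DokClass}}]\label{fact:finite}
There are finitely many cores of each genus $g\geq2$.
\end{fact}

The statement in \cite{DokClass} is that minimal normal crossings fibres form finitely many families up to the depths of their inner chains. Increasing a large depth only lengthens a run, and the minimal snc model is obtained by blowing up the self-intersections of components.

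\begin{definition}\label{def:table}
A subset of $(\Z\cup\{\infty\})^s$ is \emph{semilinear} if it is a finite Boolean combination of conditions $a_i=\infty$ and of linear inequalities and congruences, with integer coefficients, in the finite coordinates. A \emph{table} consists of a semilinear set $\Pi_R\subseteq(\Z\cup\{\infty\})^s\times\Z_{\geq1}^{r}$ for each core $R$ of genus $g$, where $r$ is the number of plain vertices of $R$. Applied to a vector $a$, it returns $\{R(n):(a,n)\in\Pi_R\}$.
\end{definition}

By Presburger's theorem, projections of semilinear sets are semilinear, and a function with semilinear graph is affine linear on each of finitely many semilinear pieces.

\begin{definition}\label{def:param}
A \emph{parameter space} is an affine scheme $S$ of finite type over $\Z$ of one of two kinds.
\begin{enumerate}[(a)]
\item $S$ is the base of a family of curves of genus $g$. For $x\in S(K)$, the set $\Red(x)$ consists of the reduction type of $C_x$.
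\item $S$ is an open subscheme of $M_g$. For $x\in S(K)$, the set $\Red(x)$ consists of the reduction types of all curves over $K$ with moduli point $x$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:inv}
A statement about functions on parameter spaces of kind (b) gives one about invariants. Indeed, a power of the Hodge bundle descends to an ample line bundle on the coarse moduli scheme of principally polarised abelian varieties \cite[V.2.3]{FC}. Its pullback to $M_g$ is ample, since the Torelli map is quasi-finite and separated. So $M_g$ is covered by finitely many affine sets $\{J\neq0\}$, with $J$ running over invariants of one weight, and every function on such a set has the form $I/J^e$ for an invariant $I$. Given finitely many functions on each set, we take a common $e$ and list all the $I$ and $J^e$. The valuations of this list show which sets contain the moduli point, and the given functions are ratios of its members.
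\end{remark}

We now prove the negative result. Call a curve \emph{tame} if wild inertia acts trivially on the $\ell$-adic Tate module of its Jacobian for $\ell\neq p$, and \emph{wild} otherwise. By Saito's criterion \cite[Theorem 3]{Saito}, $C$ is tame if and only if, in its minimal normal crossings model, every component of multiplicity divisible by $p$ is a $\mathbb P^1$ meeting the rest of the fibre in exactly two points, on components of multiplicity prime to $p$. In particular, a tame curve and a wild curve over $K$ have different reduction types.

\begin{theorem}\label{thm:sharp}
Let $g\geq2$ and $0<p\leq2g+1$, and let $F_1,\dots,F_s$ be non-zero rational functions on $\mathcal H_g\otimes K$. There are points $x,x'\in\mathcal H_g(K)$, at which all $F_i$ are defined and non-zero, such that $C_x$ is tame, $C_{x'}$ is wild and $\ord F_i(x)=\ord F_i(x')$ for all $i$. If $g\geq3$, both curves can be taken without non-trivial automorphisms over $\bar K$. If $K$ has characteristic $p$, all the $F_i(x')/F_i(x)$ can also be taken arbitrarily close to $1$.
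\end{theorem}

Theorem \ref{B} follows by taking for the $F_i$ the ratios of those invariants in the list that do not vanish identically over $K$.

\begin{proof}
For odd $p$ let $h(X)$ be a product of $2g+1-p$ distinct monic linear polynomials over $K$. Consider the following curves $C_a$ of genus $g$ over $K(a)$, and values $a_j,a_j'\in K$ of the parameter.
\[
\begin{array}{c|c|c|c|c}
\operatorname{char}K&p\text{ odd}&p=2&a_j&a'_j\\ \hline
0&Y^2=(X^p-a)h(X)&aY^2=4X^{2g+1}+1&\pi^{-pj}&(1+\pi)a_j\\
p&Y^2=(X^p-X-a)h(X)&Y^2+Y=X^{2g+1}+a&\pi^{-pj}-\pi^{-j}&a_j+\pi^{-1}
\end{array}
\]
The polynomial $X^p-a$, respectively $X^p-X-a$, has a tame splitting field at $a=a_j$. At $a=a'_j$ a root generates a ramified extension of degree $p$; in characteristic $0$ this is because $(X+1)^p-1-\pi$ is Eisenstein. For odd $p$, this splitting field is the $2$-torsion field of the Jacobian. For $p=2$, the curve $C_{a_j}$ is isomorphic to $Y^2+Y=X^{2g+1}$, which has good reduction, and $C_{a'_j}$ is a ramified quadratic twist of it. Thus for large $j$ the curve $C_{a_j}$ is tame and $C_{a_j'}$ is wild. Expanding at $a=\infty$ shows that for every non-zero $\phi\in K(a)$,
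\begin{equation}\label{eq:ratio}
\phi(a_j')/\phi(a_j)\text{ is a unit for large $j$, and tends to $1$ if }\operatorname{char}K=p.
\end{equation}

We now move these curves into general position. The variety $\mathcal H_g\otimes K$ is smooth and geometrically irreducible \cite{DM}. Choose a $K(a)$-point $x_0(a)$ representing $C_a$, an affine open set $V$ containing it, and an \'etale map $V\to\mathbb A^d$. Passing to numerators and denominators, we may assume that the $F_i$ are regular on $V$. If $g\geq3$, the curves with automorphisms form a proper closed subset (see \cite{Poonen}), and we add to the list a non-zero function vanishing on it.

The Taylor series of $F_i$ at $x_0(a)$ is a non-zero element of $K(a)[[t_1,\dots,t_d]]$. Let $\Phi_i(a,t)$ be its homogeneous part of lowest degree $d_i$, and fix $t\in K^d$ such that all $\Phi_i(a,t)$ are non-zero in $K(a)$. For all but finitely many $\alpha\in K$, and for small $\epsilon\in K^\times$, there is a point $x(\alpha,\epsilon)\in V(K)$ near $x_0(\alpha)$ whose \'etale coordinates are shifted by $\epsilon t$. It satisfies
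\[
F_i(x(\alpha,\epsilon))=\epsilon^{d_i}\bigl(\Phi_i(\alpha,t)+O(\epsilon)\bigr).
\]
Take $x=x(a_j,\epsilon)$ and $x'=x(a'_j,\epsilon)$, with $j$ large and then $\epsilon$ small. The assertions about the $F_i$ follow from \eqref{eq:ratio}. Tameness is detected by the $\ell$-torsion field, which is locally constant on $V(K)$ by Krasner's lemma. So $C_x$ is tame and $C_{x'}$ is wild.
\end{proof}

\section{Recognising the reduction type in the Berkovich space}\label{s:rigid}

We use the following standard facts (see \cite[\S2]{BN} and \cite{BPR}). A component $E$ of multiplicity $m$ of an snc model $\X$ defines a \emph{divisorial point} $\xi\in C^{\an}$, namely the valuation $\ord_\xi=\frac1m\ord_E$ on $K(C)$. The multiplicity $m(\xi)=m$ and the genus of $E$ depend only on $\xi$. Any finite set of divisorial points appears on a model obtained from $\X$ by blowing up closed points.

The dual graph of $\X$ embeds in $C^{\an}$ as the skeleton $\Sk(\X)$. The connected components of the complement of its vertex set are the \emph{tubes}, that is, the sets of points specialising to a given closed point of $\X_k$. The boundary of a tube consists of the vertices whose components pass through that point. Each component of $C^{\an}\setminus\Sk(\X)$ has a single boundary point. A closed subgraph with this last property is \emph{convex}: it contains every arc of $C^{\an}$ whose endpoints lie in it.

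Give an edge between vertices of multiplicities $m$ and $m'$ the length $1/mm'$. Blowing up a node preserves total length, as $\frac1{mm'}=\frac1{m(m+m')}+\frac1{m'(m+m')}$. So every arc between two divisorial points has a well-defined \emph{length}.

\begin{definition}
Let $R$ be a core of genus $g$. At each plain vertex $w_i$ fix one of the two edges, $e_i$. For $n\in\Z^r_{\geq1}$ put
\[
\lambda_n(e_i)=\frac{n_i}{m_{w_i}^2},\qquad \lambda_n(e)=\frac1{m_um_v}\quad\text{for every other edge $e$, with ends $u,v$}.
\]
A \emph{realisation} of $R(n)$ is a topological embedding $\iota:R\to C^{\an}$ that sends each vertex $v$ to a divisorial point of multiplicity $m_v$ and genus $g_v$, and each edge $e$ to an arc of length $\lambda_n(e)$.
\end{definition}

Note that a realisation imposes no condition on the complement of its image.

\begin{theorem}\label{thm:rigid}
Let $C/K$ have genus $g$ and let $R$ be a core of genus $g$. Then $C$ has reduction type $R(n)$ if and only if $R(n)$ has a realisation in $C^{\an}$.
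\end{theorem}

For the proof we need a contraction lemma.

\begin{lemma}\label{lem:contract}
Let $\X$ be a regular model of $C$. Let $Z$ be a non-empty reduced union of components of $\X_k$ that has strict normal crossings, and label its dual graph by the genera and the multiplicities in $\X_k$. If $\chi(Z)\geq2g-2$, there is a sequence of blow-downs $\X\to\X'$ to a regular model that maps $Z$ isomorphically onto the reduced special fibre of $\X'$.
\end{lemma}

\begin{proof}
Let $\omega$ be the relative canonical class. By adjunction $\chi(Z)=\sum_{E\subseteq Z}m_E\,(\omega+Z)\cdot E$. Since $(\omega+Z)\cdot\X_k=2g-2$, the hypothesis gives
\[
\sum_{E\not\subseteq Z}m_E\,(\omega+Z)\cdot E\leq0 .
\]
Suppose that there are components outside $Z$. Either one of them has $(\omega+Z)\cdot E<0$, or all of them have $(\omega+Z)\cdot E=0$. In the second case choose one that meets $Z$, which is possible as $\X_k$ is connected. In both cases we have a component $E\not\subseteq Z$ with $\omega\cdot E<0$ and $Z\cdot E\leq-\omega\cdot E$. As $E^2<0$, adjunction shows that $E$ is a $(-1)$-curve, and so $Z\cdot E\leq1$. Contracting $E$ therefore maps $Z$ isomorphically onto its image and does not change $\chi(Z)$. We conclude by induction on the number of components.
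\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $C$ has type $R(n)$, the skeleton of its minimal snc model gives a realisation. We send $w_i$ to an end vertex of the $i$-th run, so that $e_i$ covers $n_i$ edges.

Conversely, let $\iota$ be a realisation. Choose an snc model $\X$ on which all the $\iota(v)$ appear. By convexity $\iota(R)$ is a subgraph of $\Sk(\X)$. After blowing up the nodes that are not edges of this subgraph, it is the dual graph of a union $Z$ of components. It is a subdivision of $R$, so
\[
\chi(Z)=\chi(R)+2\sum_u m_ug_u\geq2g-2,
\]
where $u$ runs over the subdividing vertices. By Lemma \ref{lem:contract} we may assume that $Z$ is the whole reduced fibre of the snc model $\X$. Then $\chi(Z)=2g-2$, so all $g_u$ vanish. Each edge of $R$ now corresponds to a chain of $\mathbb P^1$s joining two distinct components. We contract $(-1)$-curves inside these chains until none is left. The model remains snc and the lengths do not change.

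Let $m_0,\dots,m_s$ be the multiplicities along the chain of an edge $e$, including its two ends. Then $m_{j-1}+m_{j+1}=b_jm_j$ with integers $b_j\geq2$, for $0<j<s$. Put $q_0=0$, $q_1=1$ and $q_{j+1}=b_jq_j-q_{j-1}$. By induction $q_{j+1}-q_j\geq1$ and $q_{j+1}m_j-q_jm_{j+1}=m_0$. Hence
\[
m_0m_s\lambda_n(e)=m_0m_s\sum_{j=0}^{s-1}\frac1{m_jm_{j+1}}=q_s\geq s .
\]
If $e$ is not one of the $e_i$, the left side is $1$, and so $s=1$.

Now let $e=e_i$, starting at $w_i$, so that $m_0=m_s=m_{w_i}=:m$. By the previous case, the other neighbour of $w_i$ in $\X$ has multiplicity $m$. The multiplicity of a vertex divides the sum of those of its neighbours, so $m\mid m_1$. By the recursion $m$ divides every $m_j$. The sequence $(m_j)$ is convex with both end values $m$, so every $m_j$ equals $m$. Comparing lengths gives $s=n_i$.

Thus $\X$ has dual graph $R(n)$. This graph has no contractible vertex, so $\X$ is minimal.
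\end{proof}

\section{Stable marked models and witnesses}\label{s:witness}

In this section we replace the realisation in Theorem \ref{thm:rigid} by algebraic data of bounded size.

\begin{definition}\label{def:quotient}
Let $D$ be a finite set of separable closed points of $C$. Let $L/K$ be a finite Galois extension over which $D$ splits and $(C,D)$ has a stable marked model $\Y$. The group $H=\Gal(L/K)$ acts on $\Y_k$. The \emph{quotient graph} $\Gamma(C,D)$ has:
\begin{itemize}
\item a vertex for each orbit of components, labelled by the genus of the quotient of a normalised component by its stabiliser;
\item a leg for each orbit of marked points, that is, for each point of $D$;
\item an edge for each orbit of nodes whose two branches are not interchanged by their stabiliser. Its length is $\theta/o$, where $\theta$ is the thickness and $o$ is the size of the orbit.
\end{itemize}
\end{definition}

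By Fact \ref{fact:finite} there is an integer $M\geq2$ bounding all multiplicities and valences in cores of genus $g$. Embed $C$ tricanonically. A form of degree $M^2$ that is non-zero on $C$ has $\delta=M^2(6g-6)$ zeros on it. Put $B=M+2\delta+1$.

\begin{definition}\label{def:witness}
A \emph{witness} for $R(n)$ on $C$ consists of
\begin{itemize}
\item a set $D$ of distinct separable closed points $P_{v,j}$ of degree $m_v$, for $v$ a vertex of $R$ and $1\leq j\leq B$;
\item forms $A_v,A'_v$ of degree $M^2$ over $K$, for each vertex $v$;
\item a topological embedding $\iota:R\to\Gamma(C,D)$ sending vertices to vertices,
\end{itemize}
subject to the following conditions.
\begin{enumerate}[(W1)]
\item The vertex $\iota(v)$ has genus $g_v$, and the legs of $P_{v,1},\dots,P_{v,B}$ lie in distinct connected components of $\Gamma(C,D)\setminus\{\iota(v)\}$.
\item The forms $A_v,A'_v$ do not vanish at $P_{v,j}$, and $\ord\,(A_v/A'_v)(P_{v,j})=1/m_v$ for all $j$.
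\item For each edge $e$, the path $\iota(e)$ has length $\lambda_n(e)$.
\end{enumerate}
\end{definition}

The size of a witness depends only on $R$. The vector $n$ enters only through the linear conditions (W3).

\begin{theorem}\label{thm:witness}
Let $C/K$ have genus $g$ and let $R$ be a core of genus $g$. Then $C$ has reduction type $R(n)$ if and only if there is a witness for $R(n)$ on $C$.
\end{theorem}

We first show that the lengths in Definition \ref{def:quotient} agree with those of \S\ref{s:rigid}, even when $L/K$ is wild.

\begin{proposition}\label{prop:length}
The graph $\Gamma(C,D)$ embeds as a convex subgraph of $C^{\an}$, with its legs ending at the points of $D$. Its vertices are divisorial points of the stated genera, and each edge that is not a loop is an arc of the stated length.
\end{proposition}

\begin{proof}
We have $C^{\an}=C_L^{\an}/H$. The dual graph of $\Y$, with its legs, embeds $H$-equivariantly in $C_L^{\an}$, and each component of its complement has a single boundary point. Its image in $C^{\an}$ is $\Gamma(C,D)$ together with one dangling half-edge for each omitted orbit of nodes. So each component of $C^{\an}\setminus\Gamma(C,D)$ has a single boundary point, and $\Gamma(C,D)$ is convex.

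The vertices correspond to the components of the normal model $\Y/H$, so they are divisorial. If $\tilde E$ is a component of $\Y_k$ above a component $E$, the subfield of $k(\tilde E)$ fixed by the stabiliser is purely inseparable over $k(E)$. As $k$ is perfect, these two fields have the same genus.

Let $e$ be an edge that is not a loop, and choose an snc model $\X$ on which its ends appear. Then $e$ is a union of edges of $\Sk(\X)$. The subdividing points lift to rational points of the edges of $\Y$ above $e$. After enlarging $L$, we can subdivide these edges equivariantly, obtaining a semistable model on which the lifts are vertices. Thickness is additive under subdivision, and each piece has an orbit of the same size $o$. We may therefore assume that $e$ is a single edge of $\Sk(\X)$. It corresponds to a node $z$ joining components $E,E'$ of multiplicities $m,m'$, with divisorial points $\xi,\xi'$.

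Choose a node of $\Y$ above $e$, and let $\tilde z$ be its branch on a normalised component $\tilde E$ above $E$. The tube of this node is an open annulus. Its image in $C^{\an}$ is connected, avoids $\xi$ and $\xi'$, and contains the interior of $e$. So the image lies in the tube of $z$, and $\tilde z$ maps to $z$. Let $\varepsilon$ be the ramification index of $\tilde E\to E$ at $\tilde z$.

Let $f$ be a local equation for $E'$ at $z$. Then $\ord_\xi f=0$ and $\ord_{\xi'}f=1/m'$, and $f$ restricts to a uniformiser of $E$ at $z$. Moreover $f$ has no zero or pole on the annulus. Its valuation therefore varies linearly along the edge of $\Y$, with slope the order of $f|_{\tilde E}$ at $\tilde z$. This gives $\varepsilon\theta=1/m'$.

Finally, each extension of $\ord_\xi$ to $L(C)$ has ramification index $[L:K]/m$, because $\Y_k$ is reduced. By the fundamental equality, the degrees over $E$ of the components above $E$ sum to $m$. The points above $z$ on their normalisations form one $H$-orbit, since $L(C)/K(C)$ is Galois. This orbit has $o$ elements, each of ramification index $\varepsilon$. Hence $m=o\varepsilon$, and $\theta/o=1/mm'$.
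\end{proof}

The next two lemmas control multiplicities, which the quotient graph does not record.

\begin{lemma}\label{lem:points}
Let $z$ be an interior point of a component $E$ of an snc model $\X$. Let $m$ be the multiplicity of $E$ and $\xi$ its divisorial point.
\begin{enumerate}[(i)]
\item Every closed point $P\in C$ specialising to $z$ has degree divisible by $m$. If $f\in K(C)^\times$ has no zero or pole specialising to $z$, then $\ord f(P)=\ord_\xi f$.
\item Some separable closed point of degree $m$ specialises to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a local equation for $E$. Up to units at $z$ we have $\pi=t^m$ and $f=t^a$ for some $a\in\Z$. So $\ord t(P)=1/m$, and (i) follows.

A parameter transversal to $E$ cuts out, as $\OO_K$ is henselian, a horizontal divisor of degree $m$ meeting $\X_k$ only at $z$. This is an $\OO_K$-point of the projective scheme $\operatorname{Hilb}^m(\X/\OO_K)$, whose generic fibre is the smooth irreducible variety $\operatorname{Sym}^mC$. The points with the same reduction form a non-empty open subset of $(\operatorname{Sym}^mC)(K)$, which is therefore Zariski dense. So one of them is an \'etale divisor, and by (i) it is a single closed point.
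\end{proof}

\begin{lemma}\label{lem:forms}
If $\xi$ is a divisorial point of multiplicity $m\leq M$, there are forms $A,A'$ of degree $M^2$, non-zero on $C$, with $\ord_\xi(A/A')=1/m$.
\end{lemma}

\begin{proof}
A tricanonical curve is projectively normal, so the forms of degree $M^2$ restrict to a space $V$ of dimension $\delta+1-g$. Dividing by one non-zero element, we regard $\ord_\xi$ as a norm on $V$. Since $K$ is complete and discretely valued, $V$ has an orthogonal basis.

Suppose that $j+1$ basis vectors $s_0,\dots,s_j$ have valuations in the same class of $\frac1m\Z/\Z$. Scale them to have the same valuation, and let $E$ be the component of $\xi$ on an snc model. By orthogonality, the restrictions of the $s_i/s_0$ to $E$ are linearly independent over $k$. Choose $j$ interior points of $E$ to which no zero of $s_0$ specialises. There is an $\OO_K$-linear combination $s$ of the $s_i$ such that $s/s_0$ restricts to a non-zero function on $E$ vanishing at these points. Then a zero of $s$ specialises to each of them, and Lemma \ref{lem:points}(i) gives $jm\leq\delta$.

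So each class contains at most $\delta/m+1$ basis vectors. Since $\delta/m\geq M(6g-6)>m+g-2$, we have $\delta+1-g>(m-1)(\delta/m+1)$. Hence all $m$ classes occur, and we take suitable scalar multiples of two basis vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:witness}]
We regard $\Gamma=\Gamma(C,D)$ as a subgraph of $C^{\an}$. Connected open subsets of $C^{\an}$ are arcwise connected. So, by convexity, two points of $\Gamma$ are separated by a point $\xi$ in $\Gamma$ if and only if they are separated by $\xi$ in $C^{\an}$.

Suppose that $C$ has type $R(n)$, and let $\iota$ be the realisation given by its minimal snc model. Apply Lemma \ref{lem:forms} to $\iota(v)$ to obtain $A_v,A'_v$. Choose $B$ interior points of the corresponding component to which no zero of $A_vA'_v$ specialises, and lift them to points $P_{v,j}$ by Lemma \ref{lem:points}(ii). Then (W2) holds by Lemma \ref{lem:points}(i). The $P_{v,j}$ lie in $B\geq3$ distinct components of $C^{\an}\setminus\{\iota(v)\}$. So $\iota(v)$ is a branch point of $\Gamma$, and in particular a vertex. By convexity $\iota(R)\subseteq\Gamma$, and Proposition \ref{prop:length} gives (W1) and (W3).

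Conversely, suppose that a witness is given. By Proposition \ref{prop:length} and Theorem \ref{thm:rigid}, it is enough to show that $\xi=\iota(v)$ has multiplicity $m_v$. There is an snc model on which $\xi$ appears as a component $E$ of valence at most $M$. Indeed, either $\xi$ appears on the minimal snc model, or we blow up its successive centres and stop when it appears, with valence at most $2$.

All but at most $M$ components of $C^{\an}\setminus\{\xi\}$ are then tubes of interior points of $E$. At most $2\delta$ of these tubes contain a zero of $A_vA'_v$. By (W1) and the choice of $B$, some $P_{v,j}$ specialises to an interior point of $E$ to which no zero of $A_vA'_v$ specialises. Lemma \ref{lem:points}(i) gives $m(\xi)\mid m_v$. Together with (W2) it also gives $\ord_\xi(A_v/A'_v)=1/m_v$, so that $m_v\mid m(\xi)$.
\end{proof}

\begin{example}
The length formula can be seen already in genus $1$. Let $p$ be odd, let $C$ be a ramified quadratic twist of a Tate curve with $\ord j=-n$, and let $D$ be its $2$-torsion. The stable marked fibre has two components, joined by two nodes of thickness $n/2$ that are exchanged by inertia. So $\Gamma(C,D)$ has one edge, of length $n/4$. This is the length of the chain of $n+1$ components of multiplicity $2$ in type $\mathrm I_n^*$.
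\end{example}

\section{Valuation conditions for stable models}\label{s:pictures}

Let $\ell\geq3$ be a prime and $d\geq0$. Let $Y_d^\circ$ be the moduli scheme over $\Z[1/\ell]$ of curves of genus $g$ with $d$ distinct ordered points and a basis of the $\ell$-torsion of the Jacobian.

\begin{fact}[{\cite{Del}; \cite[2.24]{dJ}}]\label{fact:level}
The normalisation $Y_d$ of the stack $\overline{\mathcal M}_{g,d}[1/\ell]$ in $Y_d^\circ$ is a projective scheme over $\Z[1/\ell]$.
\end{fact}

The group $G_d=\GL_{2g}(\mathbb F_\ell)\times S_d$ acts on $Y_d$ and on the stable marked curve over it.

\begin{definition}
Let a finite group $H$ act on a stable marked curve over an algebraically closed field, permuting the marked points. The \emph{picture} of the action consists of the dual graph with its numbered legs, the action of $H$ on its vertices, half-edges and legs, and the genus of the quotient of each normalised component by its stabiliser.

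Suppose that $H=\Z/\nu\Z$, with $\nu$ invertible in the field, and that a primitive $\nu$-th root of unity $\zeta$ is given. Call a point of the normalisation \emph{special} if it lies above a node or if its stabiliser acts non-trivially on its component. The \emph{tame picture} also records the $H$-set of special points, with their components and half-edges, and the character of each stabiliser on the cotangent line, written in powers of $\zeta$.
\end{definition}

Let $U$ be a scheme of finite type over $\Z$, and let $\Omega$ range over algebraically closed non-trivially valued fields. We consider conditions on a point $u\in U(\Omega)$ and a tuple $\theta$ of elements of the value group or $\infty$. Call such a condition \emph{polyhedral} if, on each of finitely many affine charts of $U$, it is a Boolean combination of linear inequalities and conditions `$=\infty$' in $\theta$ and the valuations of finitely many regular functions at $u$. The combination must not depend on $\Omega$.

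\begin{fact}[Quantifier elimination; see {\cite[Theorem 2.1.1]{HHM}}]\label{fact:acvf}
Every condition on $(u,\theta)$ expressed by a first-order formula without parameters in the language of algebraically closed valued fields is polyhedral.
\end{fact}

\begin{lemma}\label{lem:picture}
Let $U\to Y_d^\circ$ be a morphism of finite type and $H\to G_d$ a homomorphism from a finite group. Suppose that $\ell$ is a unit in the valuation ring $\OO_\Omega$, so that $u\in U(\Omega)$ defines a point $y\in Y_d(\OO_\Omega)$ with reduction $\bar y$. Only finitely many pictures occur on fibres at points $\bar y$ fixed by $H$. For each picture $\tau$, the following condition on $(u,\theta)$ is polyhedral: $H$ fixes $\bar y$, and the picture of the fibre can be identified with $\tau$ so that each edge $e$ has thickness $\theta_e$. The same holds for tame pictures, with $\zeta$ as an additional coordinate.
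\end{lemma}

\begin{proof}
We spread out from geometric generic points and use noetherian induction. This covers the fixed locus $Y_d^H$ by the images of finitely many integral schemes of finite type over which the nodes are disjoint sections, the normalised components form smooth families, and the quotients of these by their stabilisers are smooth and commute with base change. In the tame case we work over $\Z[\zeta,1/\ell\nu]$ and also arrange that the special points are disjoint sections. Over each of these schemes the picture is constant, so there are finitely many pictures. By Chevalley's theorem, the tuples $(\bar y,(z_e)_e)$ in which the $z_e$ are the nodes of the fibre, labelled by an identification with $\tau$, form a constructible set over $\Z$.

It remains to express the thicknesses. Embed the universal curve in a projective space, and fix equations for its singular subscheme, defined by the first Fitting ideal of the relative differentials. After pulling back along $y$, the part of this subscheme at a node with local equation $xx'=q$ is $\Spec\OO_\Omega/q$. So the thickness of $z_e$ is the largest $\theta_e$ such that $z_e$ lifts to an $\OO_\Omega$-point of the projective space at which all the equations have valuation at least $\theta_e$. This is a first-order condition, and Fact \ref{fact:acvf} applies.
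\end{proof}

\section{Determining the reduction type in every residue characteristic}\label{s:wild}

Call a condition on $x\in S(K)$ and $n\in\Z^r$ \emph{existential} if it has the form
\[
(\ord F_1(x,y),\dots,\ord F_s(x,y),n)\in\Pi\quad\text{for some }y\in K^b,
\]
where the $F_i\in\OO(S)[y]$ and the semilinear set $\Pi$ do not depend on $K$. Polynomial equations and inequations are existential. Existential conditions are closed under finite conjunctions and disjunctions, and under existential quantification over $K$ or $\Z$.

\begin{theorem}\label{thm:exist}
For every parameter space $S$ and every core $R$ of genus $g$, the condition $R(n)\in\Red(x)$ is existential.
\end{theorem}

\begin{proof}
Every curve over $K$ has a tricanonical embedding over $K$. So kind (b) reduces to kind (a): we cover the preimage of $S$ in $\mathcal H_g$ by finitely many affine sets and quantify over their points. For kind (a), we may work on each set of a finite affine cover and assume that the family is tricanonically embedded. One of $\ell=3,5$ is a unit in $\OO_K$, so we may also fix $\ell$ and impose $\ord\ell=0$. By Theorem \ref{thm:witness}, we must show that the existence of a witness is an existential condition.

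Put $d=B\sum_vm_v$. Let $U$ be the $S[1/\ell]$-scheme of bases of the $\ell$-torsion together with $d$ distinct ordered points of the curve. The group $G_d$ acts freely on $U$, and $U\to Y_d^\circ$ is equivariant. An \'etale divisor $D$ of degree $d$ on $C_x$ lifts to a point $u\in U(\bar K)$ above $x$. Its field of definition $L$ is Galois over $K$, and the rule
\begin{equation}\label{eq:rho}
\sigma(u)=\rho(\sigma)^{-1}u
\end{equation}
defines an isomorphism $\rho$ from $\Gal(L/K)$ onto a subgroup $H\leq G_d$. Conversely, any $(L,\rho,u)$ satisfying \eqref{eq:rho} defines such a divisor. Its closed points correspond to the orbits of $H$ on $\{1,\dots,d\}$, and their degrees are the sizes of the orbits.

The stable marked model of $(C_x,D)$ over $\OO_L$ is the pullback of the universal curve along the point $y\in Y_d(\OO_L)$ defined by $u$. An element $\sigma$ acts on its special fibre through $\rho(\sigma)$. So $\Gamma(C_x,D)$ is determined by the picture $\tau$ of the action of $H$ and the thicknesses $\theta_e\in\frac1{|H|}\Z$.

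There are finitely many choices for $H$, for $\tau$, for a labelling of the orbits by pairs $(v,j)$, and for the vertices and edge paths that make up $\iota$. The degrees of the $P_{v,j}$ and condition (W1) depend only on these choices. We fix one choice that satisfies them. It remains to express that there exist $L,\rho,u,\theta,A_v,A_v'$ such that
\begin{enumerate}[(i)]
\item $u$ lies above $x$ and satisfies \eqref{eq:rho};
\item the fibre at $\bar y$ has picture $\tau$ and thicknesses $\theta$;
\item (W2) and (W3) hold.
\end{enumerate}

Since $k$ is algebraically closed, $L=K[X]/(Q)$ for an Eisenstein polynomial $Q$ of degree $|H|$. To give $\rho$ is to give $|H|$ distinct roots of $Q$ in $L$, indexed by $H$ and written as polynomials in $X$ of degree less than $|H|$, that compose according to the group law. So $(L,\rho)$ is described by boundedly many elements of $K$, subject to an existential condition. Elements of $L$ are vectors in $K^{|H|}$. The ring operations and the Galois action are given by integer polynomials in these data, and
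\[
|H|\ord\Bigl(\sum_{i<|H|}z_iX^i\Bigr)=\min_i\,\bigl(|H|\ord z_i+i\bigr).
\]
Hence every polyhedral condition on elements of $L$ and on $\theta$ becomes an existential condition on elements of $K$ and the integers $|H|\theta_e$. Conditions (i) and (ii) are polyhedral, the second by Lemma \ref{lem:picture}. Condition (W2) prescribes valuations of elements of $L$, and (W3) is a system of linear equations in $\theta$ and $n$. This completes the proof.
\end{proof}

In characteristic $0$ the auxiliary variables can be eliminated. We use the following form of a theorem of Cluckers and Halupczok, which is uniform in the residue characteristic and the ramification index.

\begin{fact}[{\cite[Theorem 5.1.2]{CH}}]\label{fact:CH}
Let $\varphi(x,n)$ be a formula in the language of discretely valued fields, with field variables $x$ and value group variables $n$. There are $N\geq1$ and $F_1,\dots,F_s\in\Z[x]$ such that, in all henselian discretely valued fields of characteristic $0$ with a chosen uniformiser $\pi$, the formula $\varphi$ is equivalent to one fixed Boolean combination of
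\begin{enumerate}[(i)]
\item semilinear conditions on $((\ord F_i(x))_i,n)$;
\item first-order statements about the ring $\OO_K/N\pi$, the powers of $\pi$ in it, the elements $\ac_N(F_i(x))$, and finitely many elements $\pi^l$. Here each $l$ is an affine linear form in $((\ord F_i(x))_i,n)$, and $\pi^l$ is read as $0$ unless $0\leq l\leq\ord N$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm:leading}
Let $S$ be a parameter space. There are $F_1,\dots,F_s\in\OO(S)$ and $N\geq1$ with the following property. For every $K$ of characteristic $0$ and every $c\in(\OO_K/N\pi)^s$, there is a table that returns $\Red(x)$ from $(\ord F_i(x))_i$ for all $x\in S(K)$ with $(\ac_N F_i(x))_i=c$. The table depends only on the isomorphism class of $(\OO_K/N\pi,\pi,c)$.
\end{theorem}

\begin{proof}
Embed $S$ in an affine space and apply Fact \ref{fact:CH} to the finitely many conditions of Theorem \ref{thm:exist}. Take all the resulting polynomials and a common multiple of the integers $N$. Once $(\OO_K/N\pi,\pi,c)$ is fixed, so is $\ord N$. The truth of a statement of kind (ii) then depends only on which of the values $0,1,\dots,\ord N$, if any, each form $l$ takes. This is a semilinear condition.
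\end{proof}

Together with Remark \ref{rem:inv}, this proves Theorem \ref{C}.

\begin{corollary}\label{cor:density}
Let $K_0$ be a finite extension of $\Q_p$, for any prime $p$, and let $(C_x)$ be a family of curves of genus $g\geq2$ over an affine open subscheme $S\subseteq\mathbb A^d_\Z$. Let $\mu_R(n)$ be the normalised Haar measure of the set of $x\in\OO_{K_0}^d\cap S(K_0)$ for which $C_x$ has reduction type $R(n)$. Then
\[
\sum_n\mu_R(n)\,T_1^{n_1}\cdots T_r^{n_r}\in\Q(T_1,\dots,T_r),
\]
and the proportion of curves in the family with core $R$ is a rational number.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:leading} to the completion of $K_0^{\mathrm{unr}}$, with $\pi\in K_0$. On $K_0^\times$, the fibres of $\ac_N$ are the cosets of an open subgroup of finite index. So the set of pairs $(x,n)$ in question is definable in the valued field $K_0$. Both assertions now follow from Denef's theorem that the measures of a definable family of subsets of $\OO_{K_0}^d$, indexed by $n\in\Z_{\geq0}^r$, are rational and have a rational generating function \cite[\S1]{Denef}.
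\end{proof}

\section{Determining the reduction type from valuations alone}\label{s:tame}

The main theorem of this section is the following. By Remark \ref{rem:inv} it implies Theorem \ref{A}.

\begin{theorem}\label{thm:tame}
Let $S$ be a parameter space. There are $F_1,\dots,F_s\in\OO(S)$ and a table that returns $\Red(x)$ from $(\ord F_i(x))_i$, for every $K$ with $p=0$ or $p>2g+1$ and every $x\in S(K)$ that comes from a curve over $K$.
\end{theorem}

For $\nu$ invertible in $\OO_K$, let $L$ be the unique extension of $K$ of degree $\nu$, with uniformiser $\varpi=\pi^{1/\nu}$. Each primitive $\nu$-th root of unity $\zeta$ defines a generator $\sigma$ of $\Gal(L/K)$ by $\sigma(\varpi)=\zeta\varpi$. Write $z\sim z'$ if $z'=z(1+\epsilon)$ with $\ord\epsilon>0$. Then
\begin{equation}\label{eq:tame}
\sigma(z)\sim\zeta^{\nu\ord z}z\qquad(z\in L),
\end{equation}
where the right side is $0$ if $z=0$. For elliptic curves, this is the reason that $\ord\Delta$ modulo $12$ appears in Tate's table. The first lemma says that finitely many instances of \eqref{eq:tame} determine the action of inertia.

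\begin{lemma}\label{lem:inertia}
Let a finite group $G$ act on $U=\Spec\Z[a_1,\dots,a_b]/I$, and let
\[
T=\{a_i\circ\gamma-a_i\circ\gamma':1\leq i\leq b,\ \gamma,\gamma'\in G\}.
\]
Suppose that $|G|$ is invertible in $\OO_K$, and let $u\in U(L)$ satisfy $\sigma(u)\in Gu$. Then for $\gamma\in G$,
\[
\sigma(u)=\gamma^{-1}u\iff t(\gamma^{-1}u)\sim\zeta^{\nu\ord t(u)}t(u)\ \text{ for all }t\in T.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tame}, the right side says that $t(\gamma^{-1}u)\sim t(\sigma u)$ for all $t$. So it suffices to show that if $u'\in U(L)$ and $\eta\in G$ satisfy $t(\eta u')\sim t(u')$ for all $t\in T$, then $\eta u'=u'$. As $T$ is stable under $G$, we have $t(\eta^ju')\sim t(u')$ for all $j$. Take $t=a_i\circ\eta-a_i$. Since $|G|$ is a unit,
\[
0=\sum_{j=0}^{|G|-1}t(\eta^ju')\sim|G|\,t(u').
\]
So $t(u')=0$, that is, $a_i(\eta u')=a_i(u')$, for every $i$.
\end{proof}

The second lemma is the classical resolution of tame quotients \cite{Vie,Halle}. We go through it because we need the dependence on the thicknesses.

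\begin{lemma}\label{lem:toric}
Fix an even $\nu$ and a tame picture $\tau$ for $\Z/\nu\Z$, without marked points. There is a table with the following property. Suppose that $\nu$ is invertible in $\OO_K$, that $C_L$ has a stable model $\Y$ with thicknesses $\theta_e\in\frac2\nu\Z$, and that the action of $\sigma$ on $\Y_k$ has tame picture $\tau$ with respect to $\zeta$. Then the table returns the reduction type of $C$ from $(\nu\theta_e)_e$.
\end{lemma}

\begin{proof}
If the stabiliser of a node interchanges its branches, insert a $\mathbb P^1$ at the midpoint of the edge. This is possible over $L$ as $\nu\theta_e$ is even. A generator of the stabiliser interchanges two points of the new component. So it acts there as an involution, with two fixed points and character $-1$ at each. The data for the new model are therefore determined by $\tau$ and $\theta$, and we may assume that no branches are interchanged.

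The components of $\Y/\langle\sigma\rangle$ and their genera are given by the picture. So are their multiplicities: the image of a component has multiplicity $\nu$ divided by the order of the subgroup acting trivially on it.

Let $z$ be a closed point of $\Y_k$, with stabiliser of order $f$ and orbit of size $o=\nu/f$. Its completed local ring is $\OO_L[[x]]$ or $\OO_L[[x,x']]/(xx'-\varpi^{\nu\theta})$. As $f$ is invertible, we can choose $x$ so that $x/\varpi^a$ is invariant under the stabiliser for some $0\leq a<f$. The integer $a$ is read from the cotangent character, and it is $0$ at non-special points. The ring of invariants is topologically spanned by the monomials $(x/\varpi^a)^i(\varpi^f)^j$ such that $i\lambda+j\geq0$ for all $\lambda\in J$, where
\[
J=[-a/f,\infty)\qquad\text{or}\qquad J=[-a/f,\,-a/f+o\theta]
\]
in the two cases. This is the toric singularity over $\OO_{K(\varpi^f)}$ attached to $J$. It is resolved by subdividing $J$ at rational numbers so that consecutive ones $b/c<b'/c'$ satisfy $b'c-bc'=1$, stopping at an integer if $J$ is unbounded (see \cite[\S10]{Kato}). Each new point $b/c$ gives a $\mathbb P^1$ of multiplicity $oc$ over $K$, and these form a chain.

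For bounded $J$ we use the minimal such subdivision that contains all integers in $J$. Once $J$ contains three integers, increasing $\theta$ by $1$ only adds $o$ vertices to a run. So the possible vectors $(\nu\theta_e)_e$ split into finitely many products of singletons and arithmetic progressions, with the following property. On each of them the resolved model has a fixed dual graph, except for the lengths of some runs, which are affine linear in $\theta$. Blowing up self-intersections makes it an snc model with the same property.

It remains to remove contractible vertices. One of valence $2$ has neighbours of smaller multiplicity, so it is not adjacent to a run. One of valence $1$ is removed together with the whole adjacent run, if there is one. These steps do not depend on the lengths of the runs. Their effect on runs is to create, delete, merge or extend them in a fixed way. So on each of our finitely many sets the reduction type is $R(n)$, with $R$ fixed and $n$ affine linear in $\theta$.
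\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
For a prime $\ell\geq3$ put $\nu_\ell=2\,|\GL_{2g}(\mathbb F_\ell)|$. The integer $\nu_3$ is a unit in $\OO_K$ for all but finitely many $p$. For each remaining $p>2g+1$, choose an odd prime $\ell$ that is a primitive root modulo $p$. Then $p\nmid\nu_\ell$, since $\ell^i\not\equiv1\bmod p$ for $1\leq i\leq2g$. We include these finitely many integers $\nu_\ell$ among the $F_i$. It then suffices to fix $\ell$ and treat the fields in which $\nu=\nu_\ell$ is a unit. Put $G=\GL_{2g}(\mathbb F_\ell)$.

For kind (a), let $U\to S[1/\ell]$ be the scheme of bases of the $\ell$-torsion. For kind (b), let $U$ be the preimage of $S$ in $Y_0^\circ$. In both cases $U$ is affine, it maps equivariantly to $Y_0^\circ$, and the geometric fibres of $U\to S[1/\ell]$ are $G$-orbits. The $\ell$-torsion field of a curve over $K$ has degree dividing $|G|$. So every $u\in U(\bar K)$ above $x$ is defined over the subfield of $L$ of degree $|G|=\nu/2$, and the thicknesses of its stable model lie in $\frac2\nu\Z$.

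If $u$ lies above $x$ and $\sigma(u)=\gamma^{-1}u$, then $\gamma\sigma$ is a descent datum on the curve over $L$ attached to $u$, because $\gamma^\nu=1$. It defines a curve over $K$, and $\sigma$ acts on the stable fibre of that curve through $\gamma$. For kind (a) the curve is $C_x$. For kind (b) it has moduli point $x$, and every curve over $K$ with moduli point $x$ arises in this way, by choosing a basis of its $\ell$-torsion. So $\Red(x)$ is exactly the set of reduction types of these curves.

Let $T$ be as in Lemma \ref{lem:inertia}. Fix $\gamma\in G$, a vector $c\in(\Z/\nu\Z)^T$ and a tame picture $\tau$; there are finitely many choices. Consider the following condition $\Theta_{\gamma,c,\tau}$ on $x$ and on value group variables $w=(w_t)_{t\in T}$ and $\theta$.
\begin{quote}
There are $u\in U(\bar K)$ above $x$ and a primitive $\nu$-th root of unity $\zeta$ such that $\ord t(u)=w_t$ and $t(\gamma^{-1}u)\sim\zeta^{c_t}t(u)$ for all $t\in T$, the element $\gamma$ fixes the reduction of $u$ in $Y_0$, and its action on the stable fibre has tame picture $\tau$ and thicknesses $\theta$.
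\end{quote}
This condition refers only to the algebraically closed valued field $\bar K$. By Lemma \ref{lem:picture} and Fact \ref{fact:acvf}, it is a Boolean combination of linear conditions on $w$, $\theta$ and the valuations of finitely many functions $F_i\in\OO(S)$ at $x$. The combination and the functions do not depend on $K$.

We add the congruences
\begin{equation}\label{eq:cong}
\nu w_t\equiv c_t\pmod\nu\qquad\text{whenever }w_t\neq\infty .
\end{equation}
By Lemma \ref{lem:inertia}, $\Theta_{\gamma,c,\tau}$ and \eqref{eq:cong} hold for some $\gamma$, $c$ and $w$ if and only if one of the curves defining $\Red(x)$ has tame picture $\tau$ and thicknesses $\theta$, for some choice of $\zeta$. Projecting away the variables $\nu w_t\in\Z\cup\{\infty\}$, we see that this is a semilinear condition on $((\ord F_i(x))_i,\nu\theta)$. We compose it with the table of Lemma \ref{lem:toric} for $\tau$, project away $\nu\theta$, and take the union over $\tau$. This gives the required table.
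\end{proof}

\end{document}
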